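# A short proof of Knizel's theorem on $q$-Hahn gap probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knizel showed that the one-interval gap probabilities of the $q$-Hahn ensemble satisfy a recurrence driven by the asymmetric $q$-Painlevé V equation. Her proof uses moduli spaces of $q$-connections and their $\tau$-functions. We give a short proof that starts from the definition of the ensemble. We form two sums over particle configurations and evaluate four $2\times2$ determinants by locating their poles. The recurrence comes from squaring one residue, and the two Painlevé equations are two instances of the three-term Plücker relation.

## 1. Introduction

### 1.1 The theorem

Fix $0<q<1$ and integers $1\le k\le N$. Call $(\alpha,\beta)$ *admissible* if $0<\alpha,\beta<q^{-1}$ or $\alpha,\beta>q^{-N}$. Put $y_x=q^{-x}$ and $I_s=\{0,\dots,s-1\}$. The $q$-Hahn weight is

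$$\omega(x)=(\alpha\beta q)^{-x}\frac{(\alpha q;q)_x\,(q^{-N};q)_x}{(q;q)_x\,(\beta^{-1}q^{-N};q)_x},\qquad 0\le x\le N,$$

where $(a;q)_x=\prod_{j=0}^{x-1}(1-aq^j)$. For $X\subset I_{N+1}$ set

$$W(X)=\prod_{\substack{x,x'\in X\\ x<x'}}(y_x-y_{x'})^2\prod_{x\in X}\omega(x),\qquad \pi_X(z)=\prod_{x\in X}(z-y_x).$$

The $k$-particle $q$-Hahn ensemble gives each $k$-subset $X\subset I_{N+1}$ the probability $W(X)/Z$, where $Z$ is the normalizing constant. (For $k=N+1$ there is only one configuration.) The gap probability is

$$D_k(s)=\operatorname{Prob}(\max X<s).$$

To state the initial values, let $\pi=\pi_{I_k}$ and

$$\rho_x=\frac1{\omega(x)\,\pi'(y_x)^2},\qquad S_m=\sum_{x=0}^{k-1}\frac{\rho_x}{(y_k-y_x)^m}.$$

Finally, let $\Phi(z)=(z-q^{-N})(z-\alpha q)(z-\beta^{-1}q^{-N})(z-q)$.

**Theorem (Knizel [K]).** *Let $(\alpha,\beta)$ be admissible with $\alpha\beta q^{2k-1}\neq1$. There are real numbers $r_s,t_s$, for $k\le s\le N+1$, with the following properties.*

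**(a)** *For $k\le s\le N$, with $w=-\beta^{-1}q^{1-N-s}$,*

$$\frac{D_k(s+1)D_k(s-1)}{D_k(s)^2}=\frac{\alpha\beta\,(r_sw-q^{-2s+k+1})(r_{s+1}w-\alpha^{-1}\beta^{-1}q^{-2s-k+1})(t_s-q^{-s+1})^2}{q^{-2s}\,\Phi(q^{-s+1})},\tag{1}$$

*and $(r_s,t_s)$ solves the asymmetric $q$-Painlevé V equation*

$$(r_{s+1}t_s+1)(r_st_s+1)=\frac{q^{-2s}\,\Phi(t_s)}{\alpha\beta^{-1}q^{-2N}(t_s-q^{-s+1})^2},\tag{2}$$

$$(r_{s+1}t_{s+1}+1)(r_{s+1}t_s+1)=q^{-4s+1}\frac{(q^{-N}r_{s+1}+1)(\beta^{-1}q^{-N}r_{s+1}+1)(\alpha qr_{s+1}+1)(qr_{s+1}+1)}{\alpha\beta\,(r_{s+1}w-q^{-2s+k})(r_{s+1}w-\alpha^{-1}\beta^{-1}q^{-2s-k+1})}.\tag{3}$$

*No denominator in (1)–(3) vanishes.*

**(b)** *The initial values are*

$$r_k=-\beta q^N,\qquad t_k=q^{1-k}+\frac{(1-q^k)(1-\alpha q^k)(1-q^{N-k+1})}{q^{N+k}\,(1-\alpha\beta q^{2k-1})}\cdot\frac{S_1}{S_0},$$

$$D_k(k)=W(I_k)/Z,\qquad D_k(k+1)=\bigl(1+\omega(k)\,\pi(y_k)^2S_2\bigr)D_k(k).$$

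**(c)** *The $r_s,t_s$ are rational functions of $(\alpha,\beta)$, regular at all the parameter values above. As rational functions, they are the only solution of (2)–(3) with these initial values.*

For admissible parameters, $\alpha\beta q^{2k-1}=1$ happens only when $k=1$ and $\alpha\beta q=1$. There $t_s=\infty$ for $s\le N$, and we show in §4.4 that (1) holds as a limit.

**Relation to the printed statement.** Equations (2), (3) and the right side of (1) are those of the main theorem in the arXiv version of [K], where $a,b$ occasionally stand for $\alpha,\beta$. We have made three corrections.

* The left side of (1) is printed there as $D_k(s)D_k(s-2)/D_k(s-1)^2$. That is correct if $D_k(s)$ means $\operatorname{Prob}(\max X\le s)$. With the strict inequality the index must be shifted: for $k<N$ the printed left side vanishes at $s=k+1$, while the right side is positive.
* The parameter $w$ depends on $s$. In [K] its value is given only at the initial step, and without the minus sign.
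* The expanded formulas for $t_k$ and $D_k(k+1)$ in [K] contain misprints, such as a missing square in $\rho_x$. We derive these quantities afresh.

### 1.2 Previous work

Borodin and Boyarchenko [BB] obtained recurrences for discrete gap probabilities from discrete Riemann–Hilbert problems. For several weights below $q$-Hahn in the Askey scheme, they reduced these to discrete Painlevé equations. Arinkin and Borodin [AB] identified gap probabilities with $\tau$-functions of difference connections.

Knizel's proof extends that theory to $q$-connections. It has four steps:

1. Identify a moduli space of $q$-connections with an open part of a Sakai surface.
2. Compute an isomonodromy transformation in suitable coordinates. This calculation is called "hard but straightforward" in [K] and is not written out.
3. Define a $\tau$-function through determinants of cohomology and compute its second ratio.
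4. Use [AB] to equate the $\tau$-function with a Fredholm determinant, and [BB] to obtain initial data.

Dzhamay and Knizel [DK] treated the $q$-Racah ensemble, and its degeneration to $q$-Hahn, using Riemann–Hilbert problems and Sakai's geometry. Selemenchuk's recent work [S] on related gap recurrences also uses modifications of vector bundles. I know of no earlier proof of the theorem that avoids this machinery.

The ideas we borrow come mainly from Yamada's Padé method [Y], which constructs special solutions of Painlevé equations from Casorati determinants. Ikawa [I] applied it to the equation of type $E_6^{(1)}$, which is (2)–(3); see also Nagao [N]. Our sums $F_s,G_s$ are the classical Heine and Cauchy–Jacobi sums that appear in [I, §3]. After inverting $q$ and specializing one parameter, Ikawa's weight becomes the truncated $q$-Hahn weight, and our derivation of (2)–(3) is a streamlined form of his argument. The papers [I, N] do not treat gap probabilities. The cancellation of residues in Lemma 1 is the mechanism behind the Lax pair of [BB] and the discrete loop equations of [BGG].

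### 1.3 What is new

The contribution is a complete elementary proof of the theorem. It replaces all four steps above and uses no result from the cited papers. It needs no orthogonal polynomials, determinantal processes, Riemann–Hilbert problems or algebraic geometry.

The main new step is the proof of (1). If the two sums are left unnormalized, the gap probability is, up to the factor $Z$, the leading coefficient of $G_s$. Moreover $F_{s+1}(y_s)=F_s(y_s)$. These facts reduce (1) to the square of a single residue.

The proof also gives closed formulas for $r_s$ and $t_s$, namely (11) and (13). Positivity takes the place of the genericity assumptions on connections in [K].

## 2. Notation

Put $(c_1,c_2,c_3,c_4)=(q^N,\ (\alpha q)^{-1},\ \beta q^N,\ q^{-1})$ and

$$A(z)=(1-c_1z)(1-c_2z),\qquad B(z)=(1-c_3z)(1-c_4z),$$

$$\lambda=q^{1-k}c_1c_2,\qquad \mu=q^kc_3c_4,\qquad \delta=\lambda-\mu=\alpha^{-1}q^{N-k}(1-\alpha\beta q^{2k-1}).$$

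By hypothesis $\delta\ne0$. The definition of $\omega$ gives

$$A(y_x)\,\omega(x)=q\,B(y_x)\,\omega(x+1),\qquad 0\le x<N.\tag{4}$$

For these $x$, the numbers $A(y_x)$ and $B(y_x)$ are both negative when $\alpha,\beta<q^{-1}$, and both positive when $\alpha,\beta>q^{-N}$. In particular they are nonzero, and $\omega>0$.

With $c=c_1c_2c_3c_4=\alpha^{-1}\beta q^{2N-2}$ we have

$$AB=c\,\Phi,\qquad \alpha\beta w^2c=q^{-2s},\qquad w\mu y_s=-q^{-2s+k},\qquad w\lambda y_s=-\alpha^{-1}\beta^{-1}q^{-2s-k+1}.$$

Hence (1)–(3) are the same as

$$\frac{D_k(s+1)D_k(s-1)}{D_k(s)^2}=\frac{(r_s+\mu y_{s-1})(r_{s+1}+\lambda y_s)(t_s-y_{s-1})^2}{A(y_{s-1})B(y_{s-1})},\tag{1'}$$

$$(1+r_st_s)(1+r_{s+1}t_s)=\frac{y_{s-1}^2\,A(t_s)B(t_s)}{(t_s-y_{s-1})^2},\tag{2'}$$

$$(1+r_{s+1}t_s)(1+r_{s+1}t_{s+1})=\frac{q\,y_s^2\prod_{i=1}^4(r_{s+1}+c_i)}{(r_{s+1}+\lambda y_s)(r_{s+1}+\mu y_s)}.\tag{3'}$$

## 3. Two sums and four determinants

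For $k-1\le s\le N+1$ define

$$F_s(z)=\sum_{\substack{X\subset I_s\\|X|=k-1}}W(X)\,\pi_X(z),\qquad G_s(z)=\sum_{\substack{X\subset I_s\\|X|=k}}\frac{W(X)}{\pi_X(z)}.$$

Let $\sigma_s$ and $\tau_s$ be the sums of $W(X)$ over the subsets of $I_s$ of size $k-1$ and $k$, respectively. As $z\to\infty$,

$$F_s(z)=\sigma_sz^{k-1}+O(z^{k-2}),\qquad G_s(z)=\tau_sz^{-k}+O(z^{-k-1}).$$

We have $\sigma_s>0$, $\tau_{k-1}=0$, and $\tau_s>0$ for $s\ge k$. By definition,

$$D_k(s)=\tau_s/Z.$$

Adding a particle at $x\notin X$ changes the weight by the rule

$$W(X\cup\{x\})=W(X)\,\omega(x)\,\pi_X(y_x)^2.\tag{5}$$

On the other hand, $\pi_X(y_x)=0$ when $x\in X$. The poles of $G_s$ are simple and lie among the $y_x$ with $x\in I_s$, and comparing term by term gives

$$\operatorname*{Res}_{z=y_x}G_s(z)=\omega(x)F_s(y_x)\quad(x\in I_s),\qquad\quad f_s:=F_s(y_s)=F_{s+1}(y_s)>0\quad(s\le N).\tag{6}$$

Now introduce the vectors

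$$u_s=\bigl(F_s(z),\ G_s(z)\bigr),\qquad v_s=\bigl(A(z)F_s(z/q),\ B(z)G_s(z/q)\bigr),$$

and write $[a,b]=a_1b_2-a_2b_1$. Since $A(0)=B(0)=1$, we have $v_s=u_s$ at $z=0$.

**Lemma 1.** *Let $k-1\le j,s\le N+1$. The rational function*

$$[v_j,u_s]=A(z)F_j(z/q)G_s(z)-B(z)G_j(z/q)F_s(z)$$

*has only simple poles. They lie among the points $y_x$ for which exactly one of the inequalities $x<s$ and $x<j-1$ holds. As $z\to\infty$,*

$$[v_j,u_s]=(\lambda\sigma_j\tau_s-\mu\sigma_s\tau_j)\,z+O(1).$$

*Proof.* By (6), the first product has at most simple poles, at $y_x$ for $0\le x<s$, with residues

$$A(y_x)\,\omega(x)\,F_s(y_x)F_j(y_{x+1}).$$

In the second product, the possible pole at $y_{-1}=q$ is removed by $B(q)=0$. There remain at most simple poles at $y_x$ for $0\le x<j-1$, with residues

$$q\,B(y_x)\,\omega(x+1)\,F_s(y_x)F_j(y_{x+1}).$$

Where both occur, they cancel by (4). The expansion at infinity follows by multiplying leading terms. ∎

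**Lemma 2.** *For $k-1\le s\le N$ put $d_s=\sigma_s\tau_{s+1}-\sigma_{s+1}\tau_s$. Then $d_s=\omega(s)f_s^2>0$, and there is a real number $r_{s+1}$ such that*

$$[u_s,u_{s+1}]=\frac{d_s}{z-y_s},\tag{7}$$

$$[v_s,v_{s+1}]=\frac{q\,d_s\,A(z)B(z)}{z-y_{s-1}},\tag{8}$$

$$[v_{s+1},u_s]=\frac{d_s}{y_s}\,(1+r_{s+1}z).\tag{9}$$

*For $k\le s\le N+1$ there is a real number $t_s$ such that*

$$[v_s,u_s]=\delta\sigma_s\tau_s\,\frac{z(z-t_s)}{z-y_{s-1}}.\tag{10}$$

*Proof.* By (6), the residues of $[u_s,u_{s+1}]=F_sG_{s+1}-G_sF_{s+1}$ cancel at $y_x$ for $x<s$, and the residue at $y_s$ is $\omega(s)f_s^2$. At infinity the function is $d_s/z+O(z^{-2})$. This proves (7) and $d_s=\omega(s)f_s^2$.

Replacing $z$ by $z/q$ in (7) and multiplying by $A(z)B(z)$ gives (8).

By Lemma 1, $[v_{s+1},u_s]$ is a polynomial of degree at most one. At $z=0$ it agrees with $[u_{s+1},u_s]$, whose value there is $d_s/y_s$ by (7). This gives (9).

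By Lemma 1 again, $(z-y_{s-1})[v_s,u_s]$ is a quadratic polynomial with leading coefficient $\delta\sigma_s\tau_s\ne0$. It vanishes at $z=0$, where $v_s=u_s$. This gives (10). ∎

We take (9) and (10) as the definitions of $r_s$ and $t_s$.

## 4. Proof of the theorem

### 4.1 The recurrence for the gap probabilities

Comparing the coefficient of $z$ in (9) with Lemma 1 gives, for $k-1\le s\le N$,

$$r_{s+1}=y_s\,\frac{\lambda\sigma_{s+1}\tau_s-\mu\sigma_s\tau_{s+1}}{\sigma_s\tau_{s+1}-\sigma_{s+1}\tau_s}.\tag{11}$$

Therefore

$$r_{s+1}+\lambda y_s=\frac{\delta y_s\,\sigma_s\tau_{s+1}}{d_s},\qquad r_{s+1}+\mu y_s=\frac{\delta y_s\,\sigma_{s+1}\tau_s}{d_s}.\tag{12}$$

From now on let $k\le s\le N$. Take the residue of (10) at $y_{s-1}$. Only the first product in Lemma 1 contributes, so by (6) and (4),

$$\delta\sigma_s\tau_s\,y_{s-1}(y_{s-1}-t_s)=A(y_{s-1})\,\omega(s-1)f_{s-1}f_s=q\,B(y_{s-1})\,\omega(s)f_{s-1}f_s.\tag{13}$$

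Multiply the last two expressions together and use $\omega(j)f_j^2=d_j$. This yields

$$\frac{(t_s-y_{s-1})^2}{A(y_{s-1})B(y_{s-1})}=\frac{q\,d_{s-1}d_s}{(\delta\sigma_sy_{s-1})^2}\cdot\frac1{\tau_s^2}.$$

By (12) and $y_s=y_{s-1}/q$,

$$(r_s+\mu y_{s-1})(r_{s+1}+\lambda y_s)=\frac{(\delta\sigma_sy_{s-1})^2}{q\,d_{s-1}d_s}\cdot\tau_{s-1}\tau_{s+1}.$$

The product of these two identities is (1′).

By (13) we have $t_s\ne y_{s-1}$, and both quantities in (12) are nonzero for $s\ge k$. So no denominator in (1′)–(3′) vanishes.

### 4.2 The Painlevé equations

Any four vectors in the plane satisfy the Plücker relation

$$[v,v'][u,u']=[v,u][v',u']-[v,u'][v',u].$$

**First equation.** Apply the relation in the form

$$[v_s,v_{s+1}][u_{s-1},u_s]=[v_s,u_{s-1}][v_{s+1},u_s]-[v_s,u_s][v_{s+1},u_{s-1}].$$

By Lemmas 1 and 2, all six brackets are regular away from $y_{s-1}$. We may therefore put $z=t_s$, which kills the last term. By (7)–(9), what remains is

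$$\frac{q\,d_sd_{s-1}\,A(t_s)B(t_s)}{(t_s-y_{s-1})^2}=\frac{d_{s-1}d_s}{y_{s-1}y_s}\,(1+r_st_s)(1+r_{s+1}t_s).$$

This is (2′).

**Second equation.** Apply the relation in the form

$$[v_s,v_{s+1}][u_s,u_{s+1}]=[v_s,u_s][v_{s+1},u_{s+1}]-[v_s,u_{s+1}][v_{s+1},u_s].$$

By Lemma 1, $(z-y_{s-1})(z-y_s)[v_s,u_{s+1}]$ is a polynomial of degree at most three. Multiplying the relation by $(z-y_{s-1})(z-y_s)$ and using (7)–(10) therefore gives

$$q\,d_s^2A(z)B(z)=\delta^2\sigma_s\tau_s\sigma_{s+1}\tau_{s+1}\,z^2(z-t_s)(z-t_{s+1})-(1+r_{s+1}z)\,C(z),$$

where $C$ is a polynomial of degree at most three. Substitute $z=-1/\zeta$ and multiply by $\zeta^4$:

$$q\,d_s^2\prod_{i=1}^4(\zeta+c_i)=\delta^2\sigma_s\tau_s\sigma_{s+1}\tau_{s+1}\,(1+\zeta t_s)(1+\zeta t_{s+1})-(\zeta-r_{s+1})\,\zeta^3C(-1/\zeta).$$

This is an identity of polynomials in $\zeta$, so we may put $\zeta=r_{s+1}$, even if $r_{s+1}=0$. The last term vanishes. By (12),

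$$\delta^2\sigma_s\tau_s\sigma_{s+1}\tau_{s+1}=\frac{d_s^2}{y_s^2}\,(r_{s+1}+\lambda y_s)(r_{s+1}+\mu y_s).$$

This gives (3′) and completes the proof of (a).

### 4.3 The initial values

Since $\tau_{k-1}=0$, formula (12) gives $r_k=-\mu y_{k-1}=-\beta q^N$. The only $k$-subset of $I_k$ is $I_k$ itself, so $\tau_k=W(I_k)$.

By (5), $W(I_k\setminus\{x\})=\tau_k\rho_x$. Summing over $x\in I_k$, and using (5) once more for the third identity, we get

$$\sigma_k=\tau_kS_0,\qquad f_k=\tau_k\,\pi(y_k)S_1,\qquad \tau_{k+1}=\tau_k\bigl(1+\omega(k)\pi(y_k)^2S_2\bigr).$$

This proves the formulas for $D_k(k)$ and $D_k(k+1)$.

Since $G_k=\tau_k/\pi$, formula (6) gives $\omega(k-1)f_{k-1}=\tau_k/\pi'(y_{k-1})$. The relation $y_k-y_x=q^{-1}(y_{k-1}-y_{x-1})$ gives

$$\pi(y_k)=(y_k-1)\,y_{k-1}\,\pi'(y_{k-1}).$$

Substituting these into (13) at $s=k$, we obtain

$$t_k=y_{k-1}-\frac{(y_k-1)A(y_{k-1})}{\delta}\cdot\frac{S_1}{S_0}.$$

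Writing out $A$ and $\delta$ gives the formula in (b).

### 4.4 Uniqueness and the exceptional parameter

Formulas (11) and (13) show that $r_s$ and $t_s$ are rational in $(\alpha,\beta)$, and regular at every admissible point with $\delta\neq0$. The value $t_{N+1}$ is not covered by (13). It equals $y_N$, because $A(y_N)=0$ removes the pole in (10).

Equation (2′) is linear in $r_{s+1}$, with coefficient $t_s(1+r_st_s)$. Equation (3′) is linear in $t_{s+1}$, with coefficient $r_{s+1}(1+r_{s+1}t_s)$. Uniqueness follows by induction if these coefficients are nonzero rational functions. By (2′), it is enough to show that, for $k\le s\le N$, none of

$$r_{s+1},\qquad t_s,\qquad 1-c_it_s\quad(1\le i\le4)$$

vanishes identically. We test this at $\alpha=1$ and $0<\beta\le1$, where $\delta\neq0$ and $c_2=c_4=q^{-1}$.

* Let $\beta<1$, and let $z$ be $1/c_1$ or $1/c_3$. Then $z\ge y_N>y_{s-1}$, so $F_s$ and $G_s$ are positive at $z$ and at $z/q$. Exactly one of $A(z)$ and $B(z)$ is zero, so $[v_s,u_s]\ne0$ at $z$. By (10), $1-c_1t_s$ and $1-c_3t_s$ are nonzero.
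* Let $\beta=1$. Then $A(y_N)=B(y_N)=0$, so $v_s=v_{s+1}=0$ at $z=y_N$, while $u_s$ is finite there. By (9) and (10), $r_{s+1}=-1/y_N$ and $t_s=y_N$. Hence $r_{s+1}$, $t_s$, $1-c_2t_s$ and $1-c_4t_s$ are nonzero.

This proves (c), and with it the theorem. ∎

Finally, consider the exceptional case $\delta=0$. By (12) and (13), the three quantities

$$\frac{r_s+\mu y_{s-1}}{\delta},\qquad \frac{r_{s+1}+\lambda y_s}{\delta},\qquad \delta\,(t_s-y_{s-1})$$

extend continuously to all admissible $(\alpha,\beta)$, and the third is never zero. Thus $t_s$ has a pole at $\delta=0$, but the right side of (1′) extends continuously across it. The left side is continuous, so (1) holds for this extension at every admissible $(\alpha,\beta)$.

## 5. Two checks

Neither remark is used in the proof.

**The variables are Knizel's.** By Heine's formula and (6), $u_s/\tau_s$ is the second row of the Riemann–Hilbert matrix in [K]. The lower left entry of her connection matrix $A_s(z)$ is therefore $[v_s,u_s]/(\tau_s^2B(z))$. She defines $t_s$ as the second root of that entry, the first being $0$, which agrees with (10). Her initial value $r_k=-\beta q^N$ is also ours.

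**An example.** Take $q=\beta=\tfrac12$, $\alpha=1$, $N=3$ and $k=2$. Then $\omega$ is proportional to $(15,28,48,64)$, and direct summation gives

$$D_2(2):D_2(3):D_2(4)=420:12276:172980.$$

Part (b) and equations (2)–(3) give

$$r_2=-\tfrac1{16},\quad t_2=\tfrac{1642}{215},\quad r_3=\tfrac{6971}{326432},\quad t_3=\tfrac{3332}{429},\quad r_4=\tfrac{17}{64}.$$

At $s=3$, both sides of (1) equal $175/363$.
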